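\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bE}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cover}{\mathrm{Cover}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.92\textwidth}#1\end{minipage}}\end{center}}

\title{Prophet Inequalities from a Single Sample:\\ Matroid Unions and the Sharp Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler who sees independent rewards one at a time, and may keep $k$ of them, can earn a $1-O(1/\sqrt k)$ fraction of the offline optimum. Azar, Kleinberg and Weinberg showed that one sample from each distribution is enough for this. We strengthen their theorem in two ways.

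First, we obtain the ratio $1-17/\sqrt k$ from a single sample for the $k$-fold union of an arbitrary matroid, under any arrival order fixed in advance. The best previous ratio was $1/2$ with a single sample, and $1-O(\sqrt{\log k/k})$ with known distributions.

Second, we find the sharp constant for choosing $k$ rewards. With $m$ samples from each distribution, the optimal ratio is $1-(\kappa+o(1))\sqrt{(1+1/m)/k}$, where $\kappa\in[\sqrt{\pi/8},1/\sqrt2]$ is defined by a Gaussian random walk. The algorithm tolerates an order that depends on all the randomness, and the impossibility result needs only a fixed order.
\end{abstract}

\section{Introduction}

In a prophet inequality, a gambler is shown independent random rewards one at a time and must take or decline each on the spot. He is compared with a prophet who sees every reward before choosing. If one reward may be taken and the distributions are known, the gambler can secure half of the prophet's expected reward~\cite{KS}. If $k$ may be taken, he can secure a fraction $1-1/\sqrt{k+3}$~\cite{Alaei}, and a loss of order $1/\sqrt k$ is unavoidable~\cite{HKS}. Jiang, Ma and Zhang~\cite{JMZ} characterized the best guarantee relative to the ex-ante relaxation for each $k$. Azar, Kleinberg and Weinberg~\cite{AKW} showed that the distributions need not be known: their rehearsal algorithm attains $1-O(1/\sqrt k)$ from a single sample of each.

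Much has since been learned about single samples. They give the optimal ratio $1/2$ for $k=1$~\cite{RWW}. Abdi, Banihashem, Hajiaghayi, Huang, Mittal and Singla~\cite{Abdi} recently extended this ratio to every matroid against an \emph{oblivious} adversary, who fixes the order in advance. A much smaller constant is known against an \emph{almighty} adversary, who sees all the randomness~\cite{OpenAI}. For $k$ rewards and a static price, Nuti and Westbrook~\cite{NW} showed that the optimal loss is asymptotically $\sqrt{2\log k/k}$ with a single sample and $\sqrt{\log k/k}$ with known distributions.

Two questions about the theorem of~\cite{AKW} remain. The first is which constraints it extends to. Alon, Gravin, Pollner, Rubinstein, Wang, Weinberg and Zhang~\cite{Alon} showed that large girth does not help. They also showed that $k$-fold matroid unions, which include the $k$-uniform matroid, admit the ratio $1-O(\sqrt{\log k/k})$ when the distributions are known, and they left open whether the logarithm can be removed. The second question is the constant in the $O(\cdot)$, which measures what the gambler loses by having only samples.

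\subsection{Our results}

\begin{itemize}
\item \textbf{$k$-Fold Matroid Unions.} A $(1-17/\sqrt k)$-competitive single-sample prophet inequality for the $k$-fold union of every matroid, against an oblivious adversary (Theorem~\ref{thm:union}). The order of the loss is optimal. For this adversary, the result answers the question of~\cite{Alon}, and does so without knowledge of the distributions.

\item \textbf{$k$-Uniform Matroids.} The optimal ratio with $m$ samples is
\[
1-(\kappa+o(1))\sqrt{\frac{1+1/m}{k}},\qquad 0.626<\kappa<0.708,
\]
against both oblivious and almighty adversaries (Theorem~\ref{thm:sharp}). With known distributions the factor $1+1/m$ disappears. Thus having a single sample multiplies the optimal loss by $\sqrt2+o(1)$, and the ratio $1-(1+o(1))/\sqrt k$ is attainable in the model of~\cite{AKW}.
\end{itemize}

\subsection{Our techniques}

\begin{enumerate}
\item \textbf{Reduction to stable thresholds.} Section~\ref{sec:reduction} turns any offline threshold rule that rarely reacts to a change in one value into a single-sample prophet inequality. The online algorithm replaces samples by values whenever this leaves the thresholds unchanged. The idea of updating a stored configuration through a symmetric test, so that its distribution is preserved, is due to Singla~\cite{Singla} and Abdi et al.~\cite{Abdi}. We apply the test to thresholds, where they apply it to the greedy solution. This is what allows ratios close to one.

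\item \textbf{Covering the discarded items.} Section~\ref{sec:union} builds stable thresholds for matroid unions. A random sample of the items that greedy discards spans most of the others, as in the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}. We need a bound that holds with certainty, so we treat the exceptions recursively at doubled sampling rates. Inserting one item creates so few new exceptions that the total instability is a convergent series.

\item \textbf{Calibrated random walks.} The algorithm of Section~\ref{sec:uniform} uses nested quotas based on sample ranks. It is analyzed, as in~\cite{AKW}, through a random walk with negatively correlated steps. The quotas equalize the expected loss across ranks, in the spirit of~\cite{Alaei,JMZ}. The right quotas depend on the correlations, which the algorithm estimates online just before it needs them.
\end{enumerate}

We do not obtain the strongest common form of the two theorems. For general unions, we determine neither the sharp constant nor the optimal ratio against an almighty adversary, whom the algorithm of~\cite{Alon} does tolerate. For uniform matroids our result is asymptotic in $k$, and we have no closed form for $\kappa$.

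\section{Preliminaries}

\paragraph{Prophet Inequalities} An environment consists of a universe $\cU$ of $n$ elements and a downward-closed family $\cF$ of feasible sets. Values $v=(v_e)_{e\in\cU}$ are drawn from a product distribution $\cD$ on $\mathbb R_{\ge0}^n$ with finite means, and $OPT(v)$ is the largest total value of a feasible set. An online algorithm sees the values one at a time and irrevocably accepts a feasible set. It is $\alpha$-competitive if its expected reward is at least $\alpha\,\bE[OPT(v)]$ for every $\cD$. An $m$-sample algorithm knows the environment and $m$ independent draws from $\cD$, and nothing else about $\cD$.

\paragraph{Adversaries} An oblivious adversary chooses the order knowing only $\cD$ and the algorithm. An almighty adversary also knows the samples, the values and the algorithm's coins.

\paragraph{Ties} We attach an independent uniform label to every sample and value, and break ties by labels. All the numbers we compare are therefore distinct.

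\paragraph{Matroid Unions} For a matroid $M$ on $\cU$, the $k$-fold union $M^k$ is the matroid whose independent sets are the unions of $k$ independent sets of $M$. If $M$ is $1$-uniform, then $M^k$ is $k$-uniform. Appendix~\ref{app:matroids} lists the two facts about matroids that we use.

\section{Prophet Inequalities from Stable Thresholds}\label{sec:reduction}

A \emph{configuration} $C$ assigns a value $C_e$ to every element. A \emph{threshold rule} is a randomized map from configurations to vectors $p(C)=(p_e(C))_{e\in\cU}$. Its coins are drawn once and are shared by all configurations.

\begin{definition}
A threshold rule is \textbf{$(\alpha,\varepsilon)$-stable} if it has the following properties.
\begin{enumerate}
\item (feasibility) For every $C$ and every outcome of the coins, $\{e:C_e\ge p_e(C)\}\in\cF$.
\item (value) This set always contains a set $B(C)$ that does not depend on the coins and has total value at least $\alpha\,OPT(C)$.
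\item (stability) If $C$ and $C'$ differ in one element, then $\Pr[p(C)\ne p(C')]\le\varepsilon$.
\end{enumerate}
\end{definition}

Given such a rule and one sample $s$, the gambler proceeds as follows.

\algbox{$\mathrm{Swap}(s;v)$

\textbf{Offline Stage}

1. Draw the coins of the rule. Set $C=s$ and $p^*=p(s)$.

\textbf{Online Stage}

2. When $e$ arrives, let $C'$ be $C$ with the value of $e$ replaced by $v_e$.

\quad a. If $p(C')\ne p^*$, reject $e$ and leave $C$ as it is.

\quad b. If $p(C')=p^*$, set $C=C'$, and accept $e$ if and only if $v_e\ge p^*_e$.}

\begin{theorem}\label{thm:reduction}
If the rule is $(\alpha,\varepsilon)$-stable, then $\mathrm{Swap}$ is a single-sample prophet inequality with competitive ratio $\alpha(1-\varepsilon)$ against an oblivious adversary.
\end{theorem}

The proof is in Appendix~\ref{app:reduction}.

\section{Single-Sample Prophet Inequalities for $k$-Fold Matroid Unions}\label{sec:union}

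Fix a matroid $M$. An \emph{item} is an element together with a value; the items in any one set have distinct elements. A set $X$ of items \emph{covers} an item $a$ if the items of $X$ with value larger than that of $a$ span $a$ in $M$. For each element $e$, the values that $X$ leaves uncovered are those at or above some threshold, possibly infinite. So $X$ defines a threshold vector.

We will run the greedy algorithm in a slightly smaller union, and take $X$ from the set $D$ of items it discards. The choice $X=D$ leaves few items uncovered, but is unstable. A sparse random sample of $D$ is stable, but may leave too many items uncovered in some part of the matroid. The next procedure has both of the properties we need.

\subsection{The Covering Procedure}

Let $q$ be a power of two. A \emph{$1/q$-sample} of a set keeps each member independently with probability $1/q$. All coins below are attached to the elements of $\cU$, with fresh coins at each level of the recursion. The same coins can thus be used for every input.

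\algbox{$\Cover_q(D)$

1. If $q\le8$, return $D$.

2. Let $Y$ be the union of four independent $1/q$-samples of $D$.

3. Draw two independent uniformly random colorings of $D$ with $q$ colors.

4. Let $L(D)$ be the set of items $a\in D$ such that $Y$ does not cover $a$ and, in each of the two colorings, the color class of $a$ covers $a$.

5. Return $Y\cup\Cover_{q/2}(L(D))$.}

\begin{lemma}\label{lem:cover}
Let $D$ be any set of items.
\begin{enumerate}
\item For every outcome of the coins, the items of $D$ that $\Cover_q(D)$ does not cover are independent in $M^{4q}$.
\item For every item $f$ whose element does not occur in $D$,
\[\Pr[\Cover_q(D+f)\ne\Cover_q(D)]\le 8/q.\]
\end{enumerate}
\end{lemma}

Suppose that $4q<k$. View a configuration $C$ as a set of items. Let $B(C)$ be its greedy basis in $M^{k-4q}$, and let $p(C)$ be the threshold vector defined by $\Cover_q(C\setminus B(C))$.

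\begin{lemma}\label{lem:stable}
This rule is $(1-4q/k,\ 16/q)$-stable for $M^k$.
\end{lemma}

\begin{theorem}\label{thm:union}
For every matroid $M$ and every $k$, there is a single-sample prophet inequality for $M^k$ with competitive ratio $1-17/\sqrt k$ against an oblivious adversary. It uses the values only through comparisons, and runs in polynomial time given an independence oracle for $M$.
\end{theorem}

We prove these three statements in Appendix~\ref{app:union}.

\section{The Sharp Constant for $k$-Uniform Matroids}\label{sec:uniform}

\subsection{The Calibrated Walk}

Let $\cS_J$ be the compact convex set of positive semidefinite $J\times J$ matrices with diagonal entries at most $1$ and off-diagonal entries at most $0$. Fix $d>0$ and $\Sigma\in\cS_J$, and let $\xi$ be a centered Gaussian vector with covariance $\Sigma$. Starting from $W_0=0$, define \emph{barriers} $\beta_a$ and a walk $W_a$ by
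\begin{equation}\label{eq:walk}
\bE\,(W_{a-1}+\xi_a-\beta_a)^+=d,\qquad W_a=\min(W_{a-1}+\xi_a,\beta_a)\qquad(1\le a\le J).
\end{equation}
In words, each barrier clips an expected amount $d$ from the walk. It depends only on $d$ and the leading $a\times a$ block of $\Sigma$, and we write it as $\beta_a(\Sigma)$.

Let $d_J$ be the least $d>0$ for which $\beta_J(I)=0$, where $I$ is the identity matrix. It exists by Lemma~\ref{lem:bound} below. Put $\kappa_J=\sqrt J\,d_J$.

\subsection{The Quota Algorithm}

The algorithm has an integer parameter $J$ and uses the barriers for $d=d_J$. If $n\le k$ it accepts everything, so assume $n>k$. Put
\[
\sigma=\sqrt{1+1/m},\qquad h=\Big\lfloor\frac{k-13J^{-1/4}\sqrt k}{J+1}\Big\rfloor,\qquad K=(J+1)h.
\]
Let $T(r)$ be the $(mr)^{th}$ largest of the $mn$ samples, with $T(0)=\infty$. We expect about $r$ values to exceed $T(r)$.

\algbox{$\mathrm{Quota}_J(s^1,\dots,s^m;v)$

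\textbf{1. Offline Phase}

1.a For $1\le a\le J$, \emph{main cell} $a$ is the interval from $T((J+2-a)h)$ to $T((J+1-a)h)$. Cell $1$ is the lowest. Set the quotas $Q_1,\dots,Q_J$ to $\infty$.

1.b Let $r_0=h$ and $r_{j+1}=\lfloor r_j/2\rfloor$. For each $j$ with $r_j\ge1$, \emph{top cell} $j$ is the interval from $T(r_j)$ to $T(r_{j+1})$. It has $r_j-r_{j+1}+\lceil(kr_j)^{1/4}\rceil$ slots.

\textbf{2. Online Phase}

2.a Reject a value below $T(K)$. Accept a value in a top cell if that cell has a free slot.

2.b Accept a value in main cell $a$ if, for every $b\ge a$, fewer than $Q_b$ values have been accepted from main cells $1,\dots,b$.

2.c As soon as at least $bh-k^{2/3}$ values have arrived in main cells $1,\dots,b$, fix $Q_b$ for good as follows. Let $\hat x_{ea}$ be the fraction of the $m+1$ numbers of an arrived element $e$ (its samples and its value) that lie in main cell $a$. For $a,a'\le b$ put
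\[\hat P_{aa'}=\frac1h\sum_{e\text{ arrived},\ v_e\text{ in cell }a}\hat x_{ea'}.\]
Let $\hat\Sigma$ be the point of $\cS_b$ nearest to $\sigma^2(I-\hat P)$ in Euclidean distance, and set $Q_b=\lfloor bh+\sigma\sqrt h\,\beta_b(\hat\Sigma)\rfloor$.}

\begin{theorem}\label{thm:sharp}
The limit $\kappa=\lim_{J\to\infty}\kappa_J$ exists, and $\sqrt{\pi/8}\le\kappa\le1/\sqrt2$. For each fixed $m\ge1$, the best competitive ratio of an $m$-sample prophet inequality for the $k$-uniform matroid is
\[
1-(\kappa+o(1))\sqrt{\frac{1+1/m}{k}}\qquad(k\to\infty),
\]
against an oblivious adversary and also against an almighty one. With known distributions, the best ratio against either adversary is $1-(\kappa+o(1))/\sqrt k$.
\end{theorem}

The $m$-sample ratio is attained by $\mathrm{Quota}_J$ when $J$ grows slowly enough with $k$. The proof occupies Appendix~\ref{app:uniform}.

\begin{thebibliography}{99}\small
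\bibitem{Abdi} H. Abdi, K. Banihashem, M. Hajiaghayi, Z. Huang, D. Mittal and S. Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.
\bibitem{Alaei} S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM J. Comput.} 43, 2014.
\bibitem{Alon} N. Alon, N. Gravin, T. Pollner, A. Rubinstein, H. Wang, S. M. Weinberg and Q. Zhang. A bicriterion concentration inequality and prophet inequalities for $k$-fold matroid unions. \emph{ITCS}, 2025.
\bibitem{AKW} P. D. Azar, R. Kleinberg and S. M. Weinberg. Prophet inequalities with limited information. \emph{SODA}, 2014. arXiv:1307.3736.
\bibitem{BM} S. L. Brumelle and J. I. McGill. Airline seat allocation with multiple nested fare classes. \emph{Oper. Res.} 41, 1993.
\bibitem{Edmonds} J. Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.
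\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, Chapter XII. Wiley, 1971.
\bibitem{HKS} M. Hajiaghayi, R. Kleinberg and T. Sandholm. Automated online mechanism design and prophet inequalities. \emph{AAAI}, 2007.
\bibitem{JMZ} J. Jiang, W. Ma and J. Zhang. Tight guarantees for multi-unit prophet inequalities and online stochastic knapsack. \emph{SODA}, 2022.
\bibitem{JP} K. Joag-Dev and F. Proschan. Negative association of random variables, with applications. \emph{Ann. Statist.} 11, 1983.
\bibitem{Kac} M. Kac. Toeplitz matrices, translation kernels and a related problem in probability theory. \emph{Duke Math. J.} 21, 1954.
\bibitem{KKT} D. R. Karger, P. N. Klein and R. E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM} 42, 1995.
\bibitem{KS} U. Krengel and L. Sucheston. Semiamarts and finite values. \emph{Bull. Amer. Math. Soc.} 83, 1977.
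\bibitem{NW} P. Nuti and P. Westbrook. Static pricing for single sample multi-unit prophet inequalities. arXiv:2409.07719, 2024.
\bibitem{OpenAI} OpenAI. One sample suffices for matroid prophet inequalities against an almighty adversary. Preprint, github.com/openai/math, 2026.
\bibitem{RWW} A. Rubinstein, J. Z. Wang and S. M. Weinberg. Optimal single-choice prophet inequalities from samples. \emph{ITCS}, 2020.
\bibitem{Singla} S. Singla. The matroid secretary conjecture is true. arXiv:2609.14555, 2026.
\end{thebibliography}

\appendix
\begin{center}\Large Appendix\end{center}

\section{Facts about Matroids}\label{app:matroids}

\begin{fact}\label{fact:greedy}
In any matroid, the greedy basis of a set of items consists of the items not spanned by those of larger value. It is an independent set of maximum value. When a new item is inserted, every discarded item stays discarded, and the number of discarded items grows by at most one.
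\end{fact}

\begin{fact}[Edmonds~\cite{Edmonds}]\label{fact:edmonds}
A set $A$ is independent in $M^k$ if and only if $|A\cap U|\le k\operatorname{rank}_M(U)$ for all $U\subseteq\cU$. This can be tested in polynomial time with an independence oracle for $M$.
\end{fact}

\section{Omitted Proofs from Section~\ref{sec:reduction}}\label{app:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The equality $p(C)=p^*$ holds throughout. An accepted element $e$ has $C_e=v_e\ge p_e^*$ from its arrival onward. So the accepted set is feasible, by the feasibility property of the final configuration.

Condition on the coins of the rule and on the unordered pairs $\{s_e,v_e\}$. The configurations that pick one member of each pair form a cube with $2^n$ points, and the initial configuration is uniform on it. Let $\phi_e$ be the map on the cube that flips coordinate $e$ if this leaves $p$ unchanged, and otherwise does nothing. It is an involution.

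When $e$ arrives, coordinate $e$ still holds $s_e$. Hence $C'$ is $C$ with that coordinate flipped, and the step replaces $C$ by $\phi_e(C)$. The order is fixed, so the configuration that $e$ meets is the image of a uniform point under a fixed bijection. It is therefore uniform.

Removing the conditioning, the pair $(C,C')$ at the arrival of $e$ is independent of the coins, and $C'$ has distribution $\cD$. If $e\in B(C')$ and $p(C)=p(C')$, then $e$ is accepted and earns $C'_e$. Given $(C,C')$, the first event is determined and the second has probability at least $1-\varepsilon$. The expected reward from $e$ is thus at least $(1-\varepsilon)\,\bE[v_e\mathbf 1_{e\in B(v)}]$. Summing over $e$ completes the proof.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:union}}\label{app:union}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We use induction on $q$. If $q\le8$, the uncovered items form the greedy basis of $D$ in $M$, and the second claim is trivial. Let $q\ge16$.

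\emph{Part 1.} Consider an item of $D$ that the output does not cover. In particular, $Y$ does not cover it. If it is not in $L(D)$, it belongs to the greedy basis of one of the $2q$ color classes. If it is in $L(D)$, then $\Cover_{q/2}(L(D))$ does not cover it, and by induction such items form a union of $2q$ independent sets. This gives $4q$ independent sets in all.

\emph{Part 2.} The item $f$ is put into $Y$ with probability at most $4/q$. Condition on its not being put there. Then $Y$ is the same for $D$ and $D+f$. The color classes can only grow, so $L(D)\subseteq L(D+f)$. We claim that
\begin{equation}\label{eq:branch}
\bE\,|L(D+f)\setminus L(D)|\le1/4.
\end{equation}
Given the claim, insert the new items into $L(D)$ one at a time. The recursion uses fresh coins, so by induction each insertion changes its output with probability at most $16/q$. The total probability of a change is then at most $4/q+(16/q)/4=8/q$.

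To prove~\eqref{eq:branch}, let $\pi_a$ be the probability that a $1/q$-sample of $D$ does not cover the item $a$. Let $\pi_a-\Delta_a$ be the same probability for $D+f$, so that $0\le\Delta_a\le1/q$. The set $Y$ fails to cover $a$ with probability at most $\pi_a^4$. Apart from $a$ itself, the color class of $a$ is a $1/q$-sample. Moreover, $Y$ and the two colorings are independent. Therefore
\[
\Pr[f\in L(D+f)]\le\pi_f^4(1-\pi_f)^2\le\frac{16}{729},
\]
and, for $a\in D$,
\begin{align*}
\Pr[a\in L(D+f)\setminus L(D)]
&\le\pi_a^4\big[(1-\pi_a+\Delta_a)^2-(1-\pi_a)^2\big]\\
&\le\Delta_a\big[2\pi_a^4(1-\pi_a)+\Delta_a\big]
\le\Delta_a\Big[\frac{512}{3125}+\frac1{16}\Big].
\end{align*}
The sum $\sum_{a\in D}\Delta_a$ is the expected number of items that, in one coloring, leave the greedy basis of their class when $f$ is inserted. Only the class of $f$ changes, so Fact~\ref{fact:greedy} bounds this sum by $1$. Finally, $\frac{16}{729}+\frac{512}{3125}+\frac1{16}<\frac14$.
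\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Write $k'=k-4q$, $B=B(C)$, $D=C\setminus B$ and $X=\Cover_q(D)\subseteq D$.

\emph{Feasibility.} An uncovered item of $C$ is in $B$ or is an uncovered item of $D$. By Lemma~\ref{lem:cover}, these items form a union of $k'+4q=k$ independent sets.

\emph{Value.} We show that $X$ covers no item $a\in B$. Let $A$ be the set of items of $B$ with value larger than that of $a$. Call $U\subseteq\cU$ \emph{tight} if $|A\cap U|=k'\operatorname{rank}_M(U)$. By Fact~\ref{fact:edmonds} and submodularity, unions of tight sets are tight, and so is the span in $M$ of a tight set. Hence there is a largest tight set $F$, and it is a flat of $M$. For $e\notin A$, Fact~\ref{fact:edmonds} shows that $A+e$ is dependent in $M^{k'}$ exactly when $e\in F$.

Every item of $D$ with value larger than that of $a$ is spanned by $A$ in $M^{k'}$, so it lies in $F$. On the other hand $a\notin F$, because $A+a\subseteq B$. As $F$ is a flat, $D$ does not cover $a$, and neither does $X$.

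An optimal set for $M^k$ splits into $k$ independent sets of $M$. The best $k'$ of them are feasible in $M^{k'}$, so $B$ has value at least $(k'/k)\,OPT(C)$.

\emph{Stability.} Suppose that $C$ and $C'$ differ only at $e$. Delete $e$, and let $D_0$ be the set of items that greedy discards from the rest. By Fact~\ref{fact:greedy}, each of $C\setminus B(C)$ and $C'\setminus B(C')$ is $D_0$ plus at most one item, which does not depend on the coins. Now apply part 2 of Lemma~\ref{lem:cover} twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
There is nothing to prove for $k\le289$. Otherwise, let $q$ be a power of two in $[\sqrt{2k},2\sqrt{2k}]$, so that $4q<k$. By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:stable}, the ratio is at least
\[
1-\frac{16}q-\frac{4q}k\ \ge\ 1-\frac{12\sqrt2}{\sqrt k}\ >\ 1-\frac{17}{\sqrt k}.
\]
Each arrival needs one greedy computation in $M^{k-4q}$ and one call to $\Cover_q$. Both use only comparisons and take polynomial time.
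\end{proof}

\section{Analysis of the Quota Algorithm and a Matching Bound}\label{app:uniform}

\subsection{Part I: Properties of the calibrated walk}

For an integrable random variable $Z$, the function $\beta\mapsto\bE(Z-\beta)^+$ is continuous, falls from $\infty$ to $0$, and is strictly decreasing while positive. So~\eqref{eq:walk} determines each barrier uniquely. Write $\xi=\Sigma^{1/2}g$ with $g$ standard normal. Induction on $a$ shows that $\beta_a$ is continuous in $(d,\Sigma)$, as is $W_a$ in $L^1$. Since $\bE W_a=-ad$, we have $\beta_a\ge-ad$.

For $z\in\mathbb R^J$, put
\[
\Lambda_b(z)=\max_{a\le b}\,(z_1+\dots+z_a-\beta_a(\Sigma))^+,\qquad\Lambda_0(z)=0.
\]
Unrolling~\eqref{eq:walk} gives $W_b=\xi_1+\dots+\xi_b-\Lambda_b(\xi)$. Hence
\begin{equation}\label{eq:clipped}
\bE\,\Lambda_b(\xi)=bd.
\end{equation}

We write $Z\preceq Z'$ for the convex order: the means are equal, and $\bE(Z-y)^+\le\bE(Z'-y)^+$ for all $y$. This order is preserved by adding an independent variable to both sides, and it implies $\Var Z\le\Var Z'$.

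\begin{lemma}\label{lem:clip}
If $Z\preceq Z'$ and $\bE(Z-\beta)^+=\bE(Z'-\beta')^+=d>0$, then $\beta\le\beta'$ and $\min(Z,\beta)\preceq\min(Z',\beta')$.
\end{lemma}
\begin{proof}
The first claim follows from $\bE(Z'-\beta)^+\ge d$. For the second, both means fall by $d$. Also $\bE(\min(Z,\beta)-y)^+=(\bE(Z-y)^+-d)^+$, and likewise for $Z'$.
\end{proof}

\begin{lemma}\label{lem:worst}
For all $\Sigma\in\cS_J$ and $a\le J$, we have $\beta_a(\Sigma)\le\beta_a(I)$.
\end{lemma}
\begin{proof}
Let $W^*$ be the walk for $I$, with steps $g_a$, and suppose that $W_{a-1}\preceq W^*_{a-1}$. A Gaussian vector with nonpositive correlations is negatively associated: nondecreasing functions of disjoint sets of coordinates have nonpositive covariance~\cite{JP}. Since $W_{a-1}$ is nondecreasing in $\xi_1,\dots,\xi_{a-1}$,
\[
\bE(W_{a-1}+\xi_a-y)^+=\int\Pr[W_{a-1}>t,\ \xi_a>y-t]\,dt\le\int\Pr[W_{a-1}>t]\Pr[\xi_a>y-t]\,dt.
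\]
So replacing $\xi_a$ by an independent copy moves the sum up in the convex order. As $\Var\xi_a\le1$, we get $W_{a-1}+\xi_a\preceq W^*_{a-1}+g_a$. Lemma~\ref{lem:clip} gives $\beta_a(\Sigma)\le\beta_a(I)$ and $W_a\preceq W_a^*$, which continues the induction.
\end{proof}

\begin{lemma}\label{lem:bound}
The number $d_J$ exists, and $\kappa_J\le1/\sqrt2$.
\end{lemma}
\begin{proof}
Take $\Sigma=I$. The centered variables $W_a+ad$ increase in the convex order: this is clear for the first step, and Lemma~\ref{lem:clip} carries it from each step to the next. Hence $\Var W_J\ge\Var W_{J-1}$.

Write $W_{J-1}+g_J=W_J+L$, where $L$ is the clipped amount. Since $W_J=\beta_J$ whenever $L>0$, the covariance of $W_J$ and $L$ is $d(\beta_J+Jd)$. Taking variances, as in Kingman's bound for queues, gives $2d(\beta_J+Jd)\le1$. Thus $\beta_J\le0$ at $d=1/\sqrt{2J}$.

On the other hand, Jensen's inequality gives $d\ge\bE(g_J-(J-1)d-\beta_J)^+$, so $\beta_J\to\infty$ as $d\to0$. Continuity finishes the proof.
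\end{proof}

The next lemma says that any sequence of barriers is an optimal way to discard rewards, for suitable weights. It is a Gaussian form of the optimality conditions for nested booking limits~\cite{BM}.

\begin{lemma}\label{lem:dual}
Let $b_0,\dots,b_J$ be real numbers with $b_0=b_J=0$. Consider the walk that starts at $0$, takes independent standard normal steps, and is clipped at $b_a$ after step $a$. Let $L_a$ be the amount clipped at step $a$. Put $w_J=1$. For $a<J$, let $w_a$ be the probability that the walk, restarted from $b_a$ at time $a$, is clipped at time $J$. Then $0<w_0\le\dots\le w_J$, and the following holds.

Suppose that integrable random variables satisfy $x_a=x_{a-1}+\xi_a-\ell_a$ and $\ell_a\ge0$ for $1\le a\le J$, and that $x_J\le0$. Suppose also that each $\xi_a$ is independent of $x_{a-1}$, and that its law is within $1$-Wasserstein distance $\eta$ of the standard normal. Then
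\[
\bE\Big[\sum_{a=1}^Jw_a\ell_a-w_0x_0\Big]\ \ge\ \sum_{a=1}^Jw_a\,\bE L_a-J\eta.
\]
\end{lemma}
\begin{proof}
Let $g$ be standard normal. Put $U_J(y)=y^+$ and $V_J=0$, and define for $a=J-1,\dots,0$
\[
V_a(x)=\bE\,U_{a+1}(x+g),\qquad U_a(y)=V_a(\min(y,b_a))+V_a'(b_a)(y-b_a)^+.
\]
By induction, these functions are convex and nondecreasing, $V_a$ is smooth, and $U_a'(y)=V_a'(\min(y,b_a))$ for $a<J$. It follows that $V_a'(x)$ is the probability that the walk restarted from $x$ at time $a$ is clipped at time $J$. So $V_a'(b_a)=w_a>0$ and $U_a$ is $w_a$-Lipschitz, which gives $w_{a-1}\le w_a$.

For $a<J$, convexity gives $U_a\le V_a$. Together with $x_J\le0$, this shows that
\[
w_a\ell_a+V_a(x_a)\ge U_a(x_{a-1}+\xi_a)\qquad(1\le a\le J).
\]
The right side has expectation at least $\bE V_{a-1}(x_{a-1})-\eta$. Summing over $a$ yields
\[
\bE\sum_aw_a\ell_a\ \ge\ \bE V_0(x_0)-J\eta\ \ge\ V_0(0)+w_0\bE x_0-J\eta.
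\]
For the clipped walk itself, every inequality is an equality with $\eta=0$. Hence $V_0(0)=\sum_aw_a\bE L_a$.
\end{proof}

\begin{lemma}\label{lem:flat}
$\liminf_{J\to\infty}\kappa_J\ge\sqrt{\pi/8}$.
\end{lemma}
\begin{proof}
Take all $b_a=0$ in Lemma~\ref{lem:dual}. Then $w_a$ is the probability that a Gaussian random walk sets a strict record at step $J-a$. By Sparre Andersen's theorem~\cite{Feller}, this is $u_{J-a}$, where $u_j=\binom{2j}{j}4^{-j}\sim(\pi j)^{-1/2}$. Also $L_a$ is the increment of the running maximum, so Kac's formula~\cite{Kac} gives
\[\bE L_a=\bE(g_1+\dots+g_a)^+/a=(2\pi a)^{-1/2}.\]
Apply the lemma to the calibrated walk with $\Sigma=I$ and $d=d_J$:
\[
d_J\sum_{a=1}^Ju_{J-a}\ \ge\ \sum_{a=1}^J\frac{u_{J-a}}{\sqrt{2\pi a}}.
\]
The sum on the left is asymptotic to $2\sqrt{J/\pi}$. The sum on the right tends to $\frac1{\sqrt2\,\pi}\int_0^1\frac{dt}{\sqrt{t(1-t)}}=\frac1{\sqrt2}$.
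\end{proof}

\subsection{Part II: The competitive ratio of the quota algorithm}

In this part, $m$ and $J$ are fixed and $k\to\infty$. The terms $O(\cdot)$ and $o(\cdot)$ may depend on $m$ and $J$, but are uniform over instances and orders. The letter $c$ denotes constants that depend only on $m$. We write $d=d_J$.

\begin{proposition}\label{prop:alg}
Against an almighty adversary, $\mathrm{Quota}_J$ has competitive ratio at least
\[1-\big(\sigma d\sqrt{J+1}+cJ^{-1/4}+o(1)\big)/\sqrt k.\]
\end{proposition}

\begin{proof}
\emph{Feasibility.} Since $\beta_b\ge-bd$, each quota is at least $bh-O(\sqrt k)$. For large $k$, it therefore exceeds the number of relevant arrivals at the moment it is fixed. So no quota is ever violated, and the run is the same as if the final quotas had been imposed from the start. Lemma~\ref{lem:worst} gives $Q_J\le Jh$ once $Q_J$ is fixed, so the main cells accept at most $Jh$ values. The top cells have at most
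\[
h+2\sum_{j\ge0}(kh2^{-j})^{1/4}\le h+13J^{-1/4}\sqrt k
\]
slots. The total is at most $k$.

\medskip\noindent\emph{Step 1: reduction to counting.} As in~\cite{AKW}, condition on the set of $m+1$ numbers drawn for each element. The roles of value and samples are then assigned by independent uniform permutations. Sort all the numbers as $Y_1>Y_2>\cdots$.

Let $R(i)$ be the number of values in the first $i$ positions, and let $A(i)$ be the number of those that are accepted. The gambler earns $\sum_i(Y_i-Y_{i+1})A(i)$, with $Y_i=0$ past the end of the list. The prophet earns $\sum_i(Y_i-Y_{i+1})\min(k,R(i))$. So it suffices to prove the claimed ratio between $\bE A(i)$ and $\bE\min(k,R(i))$ for every $i$.

For an interval $H$ of positions, the number $R(H)$ of values in $H$ is a sum of at most $|H|$ independent Bernoulli variables, and has mean $|H|/(m+1)$. Put $Z(i)=R(i)-i/(m+1)$. Let $t(r)$ be the position of $T(r)$, and let $N(r)=R(t(r))$. Since $t(r)=mr+N(r)$,
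\begin{equation}\label{eq:stop}
N(r)-r=t(r)-(m+1)r=\sigma^2Z(t(r)).
\end{equation}

Let $x$ be a positive integer. If $N(r)\ge r+x$, the first $(m+1)r+x$ positions contain at most $mr$ samples, so $Z((m+1)r+x)\ge x/2$. Similarly, $N(r)\le r-x$ implies $Z((m+1)r-x)\le-x/2$. Hoeffding's inequality gives
\begin{equation}\label{eq:moment}
\Pr[|N(r)-r|\ge x]\le2\exp\Big(-\frac{x^2}{2((m+1)r+x)}\Big),\qquad\text{hence}\quad\bE(N(r)-r)^4\le cr^2.
\end{equation}

Finally, put $\mu(i)=\min(i/(m+1),k)$. Then
\begin{equation}\label{eq:mu}
\mu(i)\le(1+o(1))\,\bE\min(k,R(i)).
\end{equation}
Indeed, for $i\le k$ the expectation equals $\mu(i)$. For $k<i\le(m+1)k$, use $\Var R(i)\le\mu(i)$. For larger $i$, use monotonicity.

\medskip\noindent\emph{Step 2: the top cells.} The number of values in top cell $j$ is $r_j-r_{j+1}+\Delta_j$, where $\bE\Delta_j^4\le cr_j^2$ by~\eqref{eq:moment}. In any order, the cell rejects at most
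\[(\Delta_j-(kr_j)^{1/4})^+\le\Delta_j^4/(kr_j)^{3/4}\]
values. As $r_j\le k/J$, this has expectation at most $cr_jJ^{-1/4}/\sqrt k$.

The cell lies after position $mr_{j+1}$, so it can meet the first $i$ positions only if $r_j\le2i$. These $r_j$ sum to at most $\min(4i,2h)$. Hence the expected number of values among the first $i$ positions that the top cells reject is at most
\begin{equation}\label{eq:top}
cJ^{-1/4}\mu(i)/\sqrt k.
\end{equation}
For $i\le mh$, all values in the first $i$ positions lie in top cells, and we are done. From now on let $i>mh$. Then $\mu(i)=\Omega(k)$, so additive errors of $o(\sqrt k)$ are harmless.

\medskip\noindent\emph{Step 3: the quotas are nearly deterministic.} Let $H_a$ be the interval of positions from $(m+1)(J+1-a)h+1$ to $(m+1)(J+2-a)h$. Let $x_{ea}$ be the fraction of the numbers of $e$ that lie in $H_a$, so that $\sum_ex_{ea}=h$. Define
\[
\zeta_a=\frac{\sigma(R(H_a)-h)}{\sqrt h},\qquad P_{aa'}=\frac1h\sum_ex_{ea}x_{ea'},\qquad\tilde P_{aa'}=\frac1h\sum_{e:\,v_e\text{ lies in }H_a}x_{ea'}.
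\]
Then $\bE\tilde P=P$, and $\zeta$ has covariance $\Sigma=\sigma^2(I-P)$. Every nonzero $x_{ea}$ is at least $1/(m+1)$. Thus $P_{aa}\ge1/(m+1)$, and $\Sigma\in\cS_J$.

Let $G$ be the event that both of the following hold:
\begin{itemize}
\item $\big|R(H)-|H|/(m+1)\big|\le\sqrt{|H|}\log k$ for every interval $H$ within the first $2(m+1)k$ positions;
\item $|\tilde P_{aa'}-P_{aa'}|\le k^{-1/3}$ for all $a,a'$.
\end{itemize}
By Hoeffding's inequality, $G$ fails with probability $k^{-\omega(1)}$. The counts estimated below are bounded by $N(K)+O(k)$. By~\eqref{eq:moment} and Cauchy--Schwarz, the failure of $G$ contributes $o(1)$ to their expectations.

On $G$ we have $t(r)\le2(m+1)k$ for all $r\le K$. So~\eqref{eq:stop} gives
\begin{equation}\label{eq:close}
t(r)=(m+1)r+O(\sqrt k\log k),\qquad Z(t(r))=Z((m+1)r)+o(\sqrt k).
\end{equation}
Thus main cell $a$ differs from $H_a$ in $O(\sqrt k\log k)$ positions. It contains
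\[N_a=h+\sigma\sqrt h\,(\zeta_a+o(1))\]
values, and $N_a=h+O(\sqrt k\log k)$.

It follows that every quota is eventually fixed. When $Q_b$ is fixed, only $O(k^{2/3})$ values in cells $1,\dots,b$ are still to arrive, whichever ones the adversary has withheld. So $\hat P_{aa'}=P_{aa'}+O(k^{-1/3})$ for $a,a'\le b$. Projection onto $\cS_b$ does not increase distances, and $\beta_b$ is uniformly continuous on $\cS_b$. Therefore, on $G$ and for every order,
\[Q_b=bh+\sigma\sqrt h\,(\beta_b(\Sigma)+o(1)).\]

\medskip\noindent\emph{Step 4: the main cells.} On $G$, put $E_0=0$ and
\[
E_b=\max_{a\le b}\,(N_1+\dots+N_a-Q_a)^+=\sigma\sqrt h\,(\Lambda_b(\zeta)+o(1)).
\]
The quotas force at least $E_b$ rejections in cells $1,\dots,b$. The main cells reject at most $E_J$ values in total. To see this, suppose there is a rejection, and let $a$ be the largest index whose quota is exhausted at the end. No value in a higher main cell was rejected, so the total is $N_1+\dots+N_a-Q_a$. Consequently, the $j$ highest main cells reject at most $E_J-E_{J-j}$ values.

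The vector $\zeta$ is a sum of independent centered vectors of norm $O(1/\sqrt k)$. Along any sequence of instances on which $\Sigma$ converges, $\zeta$ converges in law to the corresponding Gaussian vector, with bounded second moments. The function $\Lambda_b$ is Lipschitz in $z$ and continuous in $\Sigma$. By~\eqref{eq:clipped} and the compactness of $\cS_J$, we get $\bE\Lambda_b(\zeta)=bd+o(1)$ uniformly. So the $j$ highest main cells reject at most $j\sigma d\sqrt h+o(\sqrt k)$ values in expectation.

The $j^{th}$ highest main cell lies after position $t(jh)$. By~\eqref{eq:close}, on $G$ the first $i$ positions meet at most $(1+o(1))\mu(i)/h$ main cells, and this bound is deterministic. The expected number of values among the first $i$ positions that the main cells reject is thus at most
\begin{equation}\label{eq:main}
\mu(i)\,\sigma d/\sqrt h+o(\sqrt k).
\end{equation}

\medskip\noindent\emph{Step 5: the lowest threshold.} Let $i'=\min(i,t(K))$. Exactly $R(i')$ values among the first $i$ positions lie in some cell. Write $S(i)=i-R(i)$ for the number of samples in those positions. Then
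\[
R(i')=S(i')/m+\sigma^2Z(i')=\min(S(i)/m,K)+\sigma^2Z(i').
\]
On $G$ we have $Z(i')=Z(\min(i,(m+1)K))+o(\sqrt k)$, so $\bE Z(i')=o(\sqrt k)$. The variable $S(i)/m$ is an average of $m$ variables, each distributed as $R(i)$. By concavity,
\[
\bE R(i')\ge\bE\min(R(i),K)-o(\sqrt k)\ge\frac Kk\,\bE\min(R(i),k)-o(\sqrt k).
\]
Subtract~\eqref{eq:top} and~\eqref{eq:main}, and apply~\eqref{eq:mu}. Since $1-K/k=(13J^{-1/4}+o(1))/\sqrt k$ and $h\sim k/(J+1)$, the proposition follows.
\end{proof}

\subsection{Part III: No algorithm does better}

\begin{proposition}\label{prop:hard}
Fix $m$ and $J$. Every $m$-sample algorithm has competitive ratio at most $1-(\sigma\kappa_J-o(1))/\sqrt k$, even if the order is fixed and known. With known distributions, the same bound holds with $\sigma=1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:dual} to the barriers $b_a=\beta_a(I)$, $1\le a\le J$, for $d=d_J$. It gives weights $w_0\le\dots\le w_J=1$, and here $\bE L_a=d_J$. Put $w=w_1+\dots+w_J$. Fix $\delta\in(0,1)$, and in this proof let $h=(1-\delta)k/J$, $n_0=k^2$ and $\alpha=k^{2/3}$.

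\emph{The instance.} First come $k$ elements with deterministic value $w_0$. They are followed by groups $1,\dots,J$ of $n_0$ elements each. An element of group $a$ has value $w_a$ with probability $p_a$, and value $0$ otherwise. The $p_a$ are drawn independently from the Beta distribution with parameters $(\alpha,\ \alpha n_0/h-\alpha)$. An algorithm that is $\rho$-competitive for every choice of the $p_a$ also earns a $\rho$ fraction of the prophet's reward on average over them.

Let $N_a$ be the number of nonzero values in group $a$. It has mean $h$ and variance $O(k^{4/3})$. The prophet's expected reward is therefore at most
\begin{equation}\label{eq:prophet}
hw+\bE\Big(k-\sum_aN_a\Big)^+\le hw+\delta k+o(k).
\end{equation}

\emph{What the samples reveal.} Let $M_a$ be the number of nonzero samples in group $a$. By Chebyshev's inequality, with probability $1-o(1)$ we have $|M_a-mh|\le k^{3/4}$ for all $a$. Condition on any such samples.

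The groups remain independent. Each $p_a$ has a Beta distribution whose first parameter is $\alpha+M_a$ and whose parameters sum to $n_0(m+\alpha/h)$. So $n_0p_a$ has mean $\mu_a\sim h$, and is asymptotically normal with variance $\sim h/m$. Given $p_a$, the count $N_a$ is binomial, which adds a variance $\sim h$. Thus $\xi_a=(N_a-\mu_a)/(\sigma\sqrt h)$ converges in law to a standard normal, and its variance tends to $1$. Its Wasserstein distance from the standard normal is therefore $o(1)$, uniformly over such samples.

\emph{The gambler's regret.} Suppose that the gambler accepts $A_0$ of the first $k$ elements, and rejects $\sigma\sqrt h\,\ell_a$ of the nonzero values in group $a$. Put
\[
x_0=\frac{A_0-k+\sum_a\mu_a}{\sigma\sqrt h},\qquad x_a=x_{a-1}+\xi_a-\ell_a.
\]
Feasibility implies $x_J\le0$. Also $x_{a-1}$ is determined before group $a$ arrives, so it is independent of $\xi_a$.

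The prophet earns at least
\[\sum_aw_aN_a+w_0\Big(k-\sum_aN_a\Big)-\Big(\sum_aN_a-k\Big)^+.\]
The last term has conditional expectation $O(1)$, since $\sum_aN_a$ has conditional mean $(1-\delta+o(1))k$ and variance $O(k)$. By Lemma~\ref{lem:dual}, the prophet's conditional expected advantage is at least
\[
\sigma\sqrt h\ \bE\Big[\sum_aw_a\ell_a-w_0x_0\Big]-O(1)\ \ge\ \sigma\sqrt h\,(wd_J-o(1)).
\]
For the remaining samples the advantage is nonnegative. Dividing by~\eqref{eq:prophet} gives
\[
\sqrt k\,(1-\rho)\ \ge\ \frac{\sigma wd_J\sqrt{kh}}{hw+\delta k}-o(1).
\]
The fraction does not depend on $k$, and tends to $\sigma\sqrt J\,d_J=\sigma\kappa_J$ as $\delta\to0$.

For known distributions, set $p_a=h/n_0$. Only the binomial variance remains, and the argument applies with $\sigma=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\rho_k$ be the best $m$-sample ratio against either of the two adversaries. By Lemma~\ref{lem:bound}, $d_J\sqrt{J+1}=\kappa_J+O(1/J)$. Propositions~\ref{prop:hard} and~\ref{prop:alg} then give
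\[
\sigma\sup_J\kappa_J\ \le\ \liminf_{k\to\infty}\sqrt k\,(1-\rho_k)\ \le\ \limsup_{k\to\infty}\sqrt k\,(1-\rho_k)\ \le\ \sigma\liminf_{J\to\infty}\kappa_J.
\]
All four quantities are therefore equal. So $\kappa=\lim_J\kappa_J$ exists, and $\sqrt k\,(1-\rho_k)\to\sigma\kappa$. Lemmas~\ref{lem:bound} and~\ref{lem:flat} give the bounds on $\kappa$.

A gambler who knows the distributions can draw $m$ samples for any $m$, so his loss is at most $(\kappa+o(1))/\sqrt k$. Proposition~\ref{prop:hard} shows that it is no smaller.
\end{proof}

\end{document}
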